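\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title[Rigidity for the 2-Hessian equation]
{A short proof of the Chen--Xiang rigidity theorems for the 2-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Xiang proved that an entire 2-convex solution of $\sigma_2(D^2u)=1$ with a quadratic lower bound is a quadratic polynomial if $\sigma_3(D^2u)$ is bounded below, or if $n=3$. We give one short proof of both theorems. It needs no Pogorelov estimate, no gradient estimate and no Evans--Krylov theorem. The only result quoted is the weak Harnack inequality for linear equations.
\end{abstract}

\maketitle

{\small {\bf Keywords}: {\it Rigidity theorem, 2-Hessian equation, maximum principle.}

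{\bf MSC}: {\it Primary 35J60, Secondary 35B53.}}

\section{Introduction}

Let $n\geq2$, and let $\sigma_k(D^2u)$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. The rigidity problem for the $k$-Hessian equation
\begin{equation}\label{sk}
\sigma_k(D^2u)=1\quad\text{in }\mathbb R^n
\end{equation}
asks for conditions which force a solution to be a quadratic polynomial. Two such conditions will concern us.

\begin{definition}
We call $u\in C^2(\mathbb R^n)$ $k$-convex if $\sigma_1(D^2u),\dots,\sigma_k(D^2u)$ are positive everywhere.
\end{definition}

\begin{definition}
We say that $u$ has quadratic growth if, for some $b,c>0$,
\begin{equation}\label{gro}
u(x)\geq b|x|^2-c\quad\text{for all large }|x|.
\end{equation}
\end{definition}

Convex solutions of \eqref{sk} are quadratic for $k=n$ by the J\"orgens--Calabi--Pogorelov theorem, and for $k=2$ by a theorem of Chang and Yuan \cite{CY}. Warren's example \cite{War} in $\mathbb R^3$ shows that 2-convexity alone does not suffice for $k=2$. Under \eqref{gro}, rigidity was proved for strictly convex solutions by Bao, Chen, Guan and Ji \cite{BCGJ}, and for $(k+1)$-convex solutions by Li, Ren and Wang \cite{LRW}. For the equation
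\begin{equation}\label{SQ}
\sigma_2(D^2u)=1\quad\text{in }\mathbb R^n,
\end{equation}
Chen and Xiang \cite{CX}, building on Guan--Qiu \cite{GQ} and Qiu \cite{Qiu}, obtained the two theorems that we reprove here.

\begin{theorem}\label{main}
Let $u\in C^4(\mathbb R^n)$ be a $2$-convex solution of \eqref{SQ} with quadratic growth. If $\sigma_3(D^2u)\geq-A$ for some constant $A\geq0$, then $u$ is a quadratic polynomial.
\end{theorem}

\begin{theorem}\label{main1}
Let $u\in C^4(\mathbb R^3)$ be a $2$-convex solution of \eqref{SQ} with quadratic growth. Then $u$ is a quadratic polynomial.
\end{theorem}

Both theorems have since been generalized. The preprint of He, Sheng and Xiang \cite{HSX} addresses the removal of the condition on $\sigma_3$. For $k$-convex solutions of \eqref{sk} with quadratic growth, rigidity was proved by Chu and Dinew \cite{CD} when $\sigma_{k+1}\geq-A$, by Zhang \cite{Zh} when $u$ is semiconvex, by Wang \cite{Wang} when $2k>n$, and by Hu and Jiao \cite{HJ} with no further hypothesis. Like \cite{CX}, these works apply a Pogorelov estimate on rescaled sublevel sets and finish with the Evans--Krylov theorem. The Pogorelov estimate in turn needs either a concavity inequality for $\sigma_k$ or a separate gradient bound.

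There are also two other approaches to \eqref{SQ}. Shankar and Yuan \cite{SY1} proved that semiconvex entire solutions are quadratic, by means of the Legendre--Lewy transform and a $C^{2,\alpha}$ estimate for the transformed equation. Since $\sigma_3\geq-A$ implies semiconvexity (see \cite{Zh}, or the end of Section 2), this gives Theorem \ref{main} even without \eqref{gro}. Li and Wu \cite{LW} proved an interior Hessian estimate in all dimensions, which gives rigidity when $|u|\leq C(1+|x|^2)$.

Our proof works on the whole space at once. Let $L$ be the linearized operator. The main observation is that, wherever $\Delta u$ is large, both
\[
(\Delta u)^{-1/11}\qquad\text{and}\qquad u-\frac b2|x|^2
\]
are supersolutions of $L$, the second one strictly. The first is positive, and the second tends to $+\infty$ by \eqref{gro}. Minimizing the first plus a small multiple of the second bounds $\Delta u$ on $\mathbb R^n$ in a few lines (Lemma \ref{le2}). This replaces the Pogorelov estimate and the rescaling. What is new is the proof, not the statements, and we do not recover the more general theorems of \cite{SY1,HJ}.

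The ingredients have the following sources. The supersolution property of a negative power of $\Delta u$ (Lemma \ref{le1}) is a Jacobi inequality, of the kind found by Qiu \cite{Qiu} for $n=3$ and by Shankar and Yuan \cite{SY1,SY2} in higher dimensions. A superharmonic negative power of the shifted trace is used in \cite{SY1}. The hypothesis $D^2u\geq-c\,\Delta u\,I$ and the grouping of third derivatives are as in \cite[Proposition 2.1]{SY2}. As we do not need the sharp constant $c$, one application of the Cauchy--Schwarz inequality proves the lemma. Penalizing by a supersolution that tends to infinity is the classical Phragm\'en--Lindel\"of device, also known from Khas'minskii's recurrence test. The last step (Lemma \ref{le3}) uses the fact that the averages of a bounded subsolution tend to its supremum. This idea is due to P.~Li \cite{Li}, and was applied to the complex Monge--Amp\`ere equation by Li, Li and Zhang \cite{LLZ}.

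\section{The proof of Theorem \ref{main}}

Throughout, $u\in C^4(\mathbb R^n)$ is a 2-convex solution of \eqref{SQ}, $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$, and $S=\Delta u>0$. Subscripts on $u$ and $S$ denote derivatives. The equation reads
\begin{equation}\label{eq}
S^2=2+\sum_{i,j}u_{ij}^2 .
\end{equation}
In particular $S>1$ and $|\lambda_i|<S$. Put
\[
L=\sum_{i,j}\sigma_2^{ij}\partial_{ij},\qquad \sigma_2^{ij}=S\delta_{ij}-u_{ij}.
\]
Since $(S-\lambda_i)(S+\lambda_i)\geq2$, the eigenvalues of $(\sigma_2^{ij})$ satisfy
\begin{equation}\label{ell}
\frac1S<S-\lambda_i<2S,
\end{equation}
so $L$ is elliptic. Moreover,
\begin{equation}\label{Lu}
Lu=2,\qquad L|x|^2=2(n-1)S.
\end{equation}
Differentiating \eqref{eq} once and twice in a fixed direction $e$ gives
\begin{equation}\label{diff}
SS_e=\sum_{i,j}u_{ij}u_{ije},\qquad Lu_{ee}=\sum_{i,j}u_{ije}^2-S_e^2 .
\end{equation}

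\begin{lemma}\label{le1}
At every point where $D^2u\geq-\frac13SI$, we have $L(S^{-1/11})\leq0$.
\end{lemma}

\begin{proof}
Rotate the coordinates so that $D^2u$ is diagonal at the point, and set
\[
t_k=\frac{\lambda_k}{S}\in\Big[-\frac13,1\Big),\qquad
q_k=u_{kkk}^2+3\sum_{i\neq k}u_{iik}^2 .
\]
Then $\sum_it_i^2<1$ by \eqref{eq}, and $\sum_kq_k\leq\sum_{i,j,k}u_{ijk}^2$ by the symmetry of third derivatives. By \eqref{diff} and the Cauchy--Schwarz inequality,
\[
S_k^2=\Big(\sum_it_iu_{iik}\Big)^2
\leq\Big(t_k^2+\frac13\sum_{i\neq k}t_i^2\Big)q_k
\leq\frac{1+2t_k^2}{3}\,q_k .
\]
Summing the second identity in \eqref{diff} over the coordinate directions, we obtain
\[
LS\geq\sum_k(q_k-S_k^2)
\geq\sum_k\frac{2(1+t_k)}{1+2t_k^2}\,(1-t_k)S_k^2
\geq\frac{12}{11}\sum_k(1-t_k)S_k^2 .
\]
The last step holds because $11(1+t)-6(1+2t^2)=(1+3t)(5-4t)\geq0$ on $[-\frac13,1]$. Since $\sigma_2^{kk}=(1-t_k)S$, it follows that
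\[
L(S^{-1/11})=-\frac1{11}S^{-12/11}\Big(LS-\frac{12}{11}\sum_k(1-t_k)S_k^2\Big)\leq0 .\qedhere
\]
\end{proof}

The next lemma is the main step, and the only place where the growth condition is used.

\begin{lemma}\label{le2}
Suppose that $u$ satisfies \eqref{gro} and that, for some $K\geq0$,
\begin{equation}\label{dyn}
D^2u\geq-\tfrac13SI\quad\text{wherever }S>K.
\end{equation}
Then $S\leq M:=\max\big\{K,\frac{2}{(n-1)b}\big\}$ in $\mathbb R^n$.
\end{lemma}

\begin{proof}
By \eqref{gro}, the function $h=u-\frac b2|x|^2+C_0$ tends to $+\infty$ at infinity. Choose the constant $C_0$ so that $h\geq0$. For $\varepsilon>0$, the function
\[
P=S^{-1/11}+\varepsilon h
\]
attains its minimum over $\mathbb R^n$ at some point $x_\varepsilon$, and $LP(x_\varepsilon)\geq0$. On the other hand, wherever $S>M$, Lemma \ref{le1} and \eqref{Lu} give
\[
LP\leq\varepsilon\big(2-(n-1)bS\big)<0 .
\]
Hence $S(x_\varepsilon)\leq M$, and so for every $x\in\mathbb R^n$,
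\[
S(x)^{-1/11}+\varepsilon h(x)\geq P(x_\varepsilon)\geq M^{-1/11}.
\]
Now fix $x$ and let $\varepsilon\to0$.
\end{proof}

Once $S$ is bounded, one could finish with the Evans--Krylov theorem as in \cite{CX}. However, the linear weak Harnack inequality \cite[Theorem 9.22]{GT} is enough. It states the following. Suppose that the eigenvalues of a symmetric matrix $(a^{ij}(x))$ lie in $[\Lambda^{-1},\Lambda]$, and that $v\in C^2(\mathbb R^n)$ satisfies $v\geq0$ and $\sum a^{ij}v_{ij}\leq0$. Then
\begin{equation}\label{wh}
\Big(\frac1{|B_R|}\int_{B_R}v^p\Big)^{1/p}\leq C\inf_{B_R}v\quad\text{for all }R>0,
\end{equation}
where $p\in(0,1]$ and $C$ depend only on $n$ and $\Lambda$.

\begin{lemma}\label{le3}
If $S$ is bounded on $\mathbb R^n$, then $u$ is a quadratic polynomial.
\end{lemma}

\begin{proof}
By \eqref{eq} and \eqref{ell}, $D^2u$ is bounded and $L$ is uniformly elliptic. Fix $e\in\mathbb R^n$. Since $\sum u_{ij}^2<S^2$, the first identity in \eqref{diff} gives $S_e^2\leq\sum_{i,j}u_{ije}^2$, and the second then gives $Lu_{ee}\geq0$. Thus \eqref{wh} applies to
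\[
v=\sup_{\mathbb R^n}u_{ee}-u_{ee}.
\]
As $\inf_{\mathbb R^n}v=0$ and $0\leq v\leq(\sup v)^{1-p}v^p$, the average of $v$ over $B_R$ tends to $0$ as $R\to\infty$. That is,
\[
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}u_{ee}=\sup_{\mathbb R^n}u_{ee}\quad\text{for every }e\in\mathbb R^n .
\]
By polarization, the averages of $D^2u$ converge to a symmetric matrix $Q$, and $\langle Qe,e\rangle=\sup u_{ee}$ for every $e$.

The matrix $N(x)=Q-D^2u(x)$ is therefore positive semidefinite, and its averages tend to $0$. Hence $\inf\operatorname{tr}N=0$, so $N(x_j)\to0$ along some sequence of points. This shows that $\sigma_2(Q)=1$. Since $\sigma_2$ is a quadratic form, at every point we have
\[
0=\sigma_2(D^2u+N)-\sigma_2(D^2u)
=\sum_{i,j}\sigma_2^{ij}N_{ij}+\sigma_2(N)\geq\frac{\operatorname{tr}N}{S},
\]
by \eqref{ell} and $N\geq0$. Thus $N\equiv0$, which means $D^2u\equiv Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
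Using $\sigma_2=1$ and $S>1$, we have
\[
\sum_i(S-\lambda_i)\lambda_i^2=\sum_{i\neq j}\lambda_i^2\lambda_j
=\sigma_1\sigma_2-3\sigma_3\leq(1+3A)S .
\]
Every term of the first sum is nonnegative, and $S-\lambda_i>S$ when $\lambda_i<0$. So each negative eigenvalue satisfies $\lambda_i^2\leq1+3A$, and \eqref{dyn} holds with $K=3\sqrt{1+3A}$. By Lemma \ref{le2}, $S$ is bounded. By Lemma \ref{le3}, $u$ is a quadratic polynomial.
\end{proof}

\section{The proof of Theorem \ref{main1}}

In dimension three, condition \eqref{dyn} holds automatically.

\begin{proof}[Proof of Theorem \ref{main1}]
For each $k$, the number $S-\lambda_k$ is the sum of the other two eigenvalues. Hence, by \eqref{eq},
\[
(S-\lambda_k)^2\leq2\sum_{i\neq k}\lambda_i^2<2(S-\lambda_k)(S+\lambda_k).
\]
Dividing by $S-\lambda_k>0$ gives $\lambda_k>-S/3$. So \eqref{dyn} holds with $K=0$, and Lemmas \ref{le2} and \ref{le3} complete the proof.
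\end{proof}

\end{document}
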